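# Quantum unique ergodicity for almost every observable on large hyperbolic surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove quantum unique ergodicity in a fixed spectral window, for almost every observable, on all closed hyperbolic surfaces whose injectivity radius is large compared with $\log\log\mathrm{Vol}$. The estimate holds simultaneously for all eigenfunctions, in all eigenbases, and for narrow quasimodes. It needs no spectral gap, arithmetic structure or randomness of the surface. The scale $\log\log \mathrm{Vol}$ is optimal for quasimodes. With a power of $\log\log\mathrm{Vol}$, the result extends to locally symmetric spaces of any rank. This answers, for generic observables, a question of Le Masson and Sahlsten. The proof is a local-to-global argument for the norm of a random multiplication operator compressed to a spectral window.

## 1. Introduction

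### 1.1. Background and motivation

Let $(X_n)$ be closed hyperbolic surfaces converging to the plane in the sense of Benjamini and Schramm, with injectivity radius and spectral gap bounded below. Fix a compact interval $I\subset(1/4,\infty)$ and write $\bar a$ for the mean of a function $a$. Le Masson and Sahlsten [LS] proved that, for uniformly bounded observables $a_n$ and any orthonormal eigenbases,
$$\frac1{\#\{j:\lambda_j\in I\}}\sum_{\lambda_j\in I}\big|\langle\psi_j,a_n\psi_j\rangle-\bar a_n\big|^2\longrightarrow0 .$$
Their theorem followed work on regular graphs [ALM]. It has since been extended to other locally symmetric spaces [ABL, BMMP], to off-diagonal matrix elements [Hi] and to more general observables [AS]. All of these statements average over the spectrum.

In [LS, Question 1.3] they ask whether the average can be replaced by a maximum, which would be quantum unique ergodicity (QUE) in this limit. Some restriction is needed. If $\psi$ is a real eigenfunction on a fixed surface, its lifts to a tower of covers fail to equidistribute against the lifts of $\psi^2$.

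Earlier results on individual eigenfunctions are of two kinds. Equidistribution is known for special eigenfunctions, such as holomorphic newforms of growing level [Ne, NPS] or well-chosen eigenbases of Cayley graphs of quasirandom groups [MTZ]. For arbitrary eigenfunctions there are upper bounds on $L^p$ norms and on the mass of small sets [BL, GS, GLST, Th, KT]. These exclude localisation but do not determine the mass of a set.

We keep the surface and the eigenfunction arbitrary and show that the observables for which QUE fails are extremely rare.

### 1.2. Main results

Write $R_X$ for the injectivity radius of $X$ and put
$$\ell(X)=\log\log\mathrm{Vol}(X).$$
A *tiling* of $X$ is a finite partition into measurable cells $C_x$, $x\in V$, of diameter at most $1$. Given a tiling and a measurable *profile* $a_0:X\to[-1,1]$, the associated *random observable* is
$$a=a_0\sum_{x\in V}\varepsilon_x\mathbf 1_{C_x},$$
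where the $\varepsilon_x$ are independent uniform signs. When $a_0=1$, the function $(1+a)/2$ is the indicator of a uniformly chosen union of cells.

**Theorem 1.1.** *Let $I\subset(1/4,\infty)$ be a compact interval, and let $(X_n)$ be closed hyperbolic surfaces with $R_{X_n}/\ell(X_n)\to\infty$. Choose any tilings and profiles, and let $a_n$ be the random observables. Then*
$$\sup_{\psi,\psi'}\big|\langle\psi,a_n\psi'\rangle-\bar a_n\langle\psi,\psi'\rangle\big|\longrightarrow0$$
*in probability. The supremum is over all $L^2$-normalised eigenfunctions of $X_n$ with eigenvalues in $I$. The convergence is almost sure if $\sum_n\mathrm{Vol}(X_n)^{-1}<\infty$.*

Thus almost every union of cells carries mass $\frac12+o(1)$ for every eigenfunction at once. Principal congruence covers of a compact arithmetic surface have $R_X\gtrsim\log\mathrm{Vol}(X)$ [BS], so the theorem applies to them, with no Hecke assumption.

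The quantitative form also treats quasimodes, and observables pulled back from a much smaller surface. Let $Y\to X$ be a finite cover, possibly $Y=X$, and regard $a$ as a function on $Y$. Let $\Pi_{\lambda,T}$ be the spectral projector of the Laplacian of $Y$ onto $[\lambda-1/T,\lambda+1/T]$, and set
$$\mathcal D_T(a)=\sup_{\lambda,\lambda'\in I}\|\Pi_{\lambda,T}\,a\,\Pi_{\lambda',T}\| .$$

**Theorem 1.2.** *There are constants $c,C>0$, depending only on $I$, with the following property. Put $\ell=\ell(Y)$, and suppose that*
$$T\le cR_X\ \text{ if }Y=X,\qquad T\le cR_X/\ell\ \text{ otherwise}.\tag{1.1}$$
*Then, for every tiling and profile on $X$, and every $\eta$ with $C(\ell/T)^{1/4}\le\eta\le1$,*
$$\mathbb P\big(\mathcal D_T(a)>\eta\big)\le\exp\big(-e^{c\eta T}\big).$$

When $R_X\gtrsim\log\mathrm{Vol}(X)$ and $Y=X$, the exceptional observables have probability at most $\exp(-\mathrm{Vol}(X)^{c'\eta})$ for some $c'>0$. For covers, the theorem applies as soon as $R_X/\ell(Y)^2\to\infty$. For instance, almost every observable of congruence level $\exp((\log\log\mathrm{Vol}\,Y)^{3})$ satisfies QUE on a given cover $Y$ of that level, whether or not $Y$ is a congruence cover.

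The scale $T\approx\ell$ cannot be lowered on any surface of large injectivity radius.

**Theorem 1.3.** *Suppose that $Y=X$, $a_0=1$, $R_X\ge\ell(X)$, and every cell has area at least $\alpha>0$. If $\mathrm{Vol}(X)$ is large in terms of $\alpha$, then with probability at least $1-\exp(-\mathrm{Vol}(X)^{1/2})$,*
$$\mathcal D_T(a)\ge1-C\,T/\ell(X)\qquad\text{for all }T\ge1 .$$

So for such tilings, on the surfaces of Theorem 1.1, the discrepancy $\mathcal D_T(a)$ tends to $0$ if $T/\ell\to\infty$ and to $1$ if $T/\ell\to0$.

The method also works in every dimension and rank.

**Theorem 1.4.** *Let $\mathbb S$ be a symmetric space of non-compact type, let $\lambda_0$ be the bottom of its $L^2$ spectrum, and let $I\subset(\lambda_0,\infty)$ be a compact interval. There is $D=D(\mathbb S)$ such that the conclusion of Theorem 1.1 holds for all closed manifolds $X_n=\Gamma_n\backslash\mathbb S$ with $\mathrm{Vol}(X_n)\to\infty$ and $R_{X_n}/\ell(X_n)^D\to\infty$.*

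### 1.3. Further discussions and generalisations

These results fall short of the question of [LS] for a prescribed observable. They say nothing about one given test function on a fixed base surface, which is the setting of [Ne]. Theorem 1.3 concerns quasimodes, and we do not know whether the hypothesis of Theorem 1.1 is optimal for exact eigenfunctions.

If one eigenbasis is fixed before the observable is drawn, the diagonal case of Theorem 1.1 follows from non-concentration, Hoeffding's inequality and a union bound. The difficulty is to treat whole eigenspaces and spectral windows. Known multiplicity bounds save only a power of $\log\mathrm{Vol}$, and the worst vector depends on the observable.

Standard matrix inequalities fall just short of this. Necessarily $T\lesssim\log\mathrm{Vol}$. The noncommutative Khintchine inequality gives the bound $(\log\mathrm{Vol}/T)^{1/2}$. For cells of unit size, the error term in its refinement [BBvH] is at least of order $(\log\mathrm{Vol}/T)^{3/4}$. The random paving theorems [BT, Tr1] are closest in spirit, but they bound the mass of a sparse random set from above and do not give its asymptotic value.

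The uniformity has a consequence for random Schrödinger operators. Suppose $\mathcal D_T(a)\le\eta\le1/2$ and $0<\beta\le\eta/T$. Then every eigenvalue $E\in I$ of $\Delta+\beta a$ lies within $4\eta\beta$ of the spectrum of $\Delta$, whereas the trivial bound is $\beta$. Indeed, for a normalised eigenfunction $\psi$ and $\Pi=\Pi_{E,T}$, we have $\|(1-\Pi)\psi\|\le\beta T\le\eta$, and hence $\|(\Delta-E)\Pi\psi\|=\beta\|\Pi a\psi\|\le2\eta\beta$.

*Organisation of the paper.* Section 2 collects standard facts and Section 3 describes the argument. Section 4 reduces Theorems 1.1 and 1.2 to two propositions. The first is proved in Section 5. The second is proved in Section 7, using two inequalities established in Section 6. Sections 8 and 9 prove Theorems 1.3 and 1.4.

## 2. Elements of harmonic analysis and probability

Constants $c,C$ may change from line to line. They depend only on $I$, and in Section 9 also on $\mathbb S$. On surfaces $\ell\ge\log\log4\pi>0.9$, so the hypotheses of Theorem 1.2 allow us to assume that $T$, $T/\ell$ and $R_X$ exceed any fixed constant. We write $\tilde S$ for the preimage in $Y$ of a set $S\subset X$.

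### 2.1. Volume

A cell has volume at most $C$. A ball of radius $r\ge1$ in $X$ has volume at most $e^{Cr}$ and is covered by $e^{Cr}$ unit balls. The whole of $X$ is covered by $C\,\mathrm{Vol}(X)$ unit balls, and $R_X\le C\log\mathrm{Vol}(X)$.

The local elliptic estimate $|u(z)|\le C\|(1+\Delta)u\|_2$ shows that the kernel of $(1+\Delta)^{-2}$ is at most $C$ on the diagonal.

### 2.2. Selberg transform

Write eigenvalues as $1/4+s^2$, with $s\in\mathbb R\cup i[-\frac12,\frac12]$. Let $g\in C_c^\infty(\mathbb R)$ be even, and put $\Phi(s)=\int g(t)e^{ist}dt$. The operator acting on eigenfunctions by $\Phi(s)$ is obtained by periodising the radial kernel
$$\kappa(d)=-\frac1{\sqrt2\,\pi}\int_d^\infty\frac{g'(t)\,dt}{\sqrt{\cosh t-\cosh d}};\tag{2.1}$$
see [Iw, Chapter 1]. If $g$ is supported in $(-R_X,R_X)$, at most one term of the periodisation is non-zero at each pair of points.

### 2.3. Finite propagation

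Let $f$ be an even Schwartz function with $\hat f$ supported in $(-T,T)$. Then $f(\sqrt\Delta)$ is an integral of the wave operators $\cos(t\sqrt\Delta)$ over $|t|<T$. It therefore enlarges supports by at most $T$. Its action on functions supported in a set depends only on the geometry of the $T$-neighbourhood of that set.

### 2.4. Talagrand's inequality

For $\mathcal A\subset\{\pm1\}^V$ define
$$d(\varepsilon,\mathcal A)=\sup_{\alpha\ge0,\ \|\alpha\|_2\le1}\ \min_{\varepsilon'\in\mathcal A}\ \sum_{x:\,\varepsilon_x\ne\varepsilon'_x}\alpha_x .$$
By [Ta, Theorem 4.1.1], if $\mathbb P(\mathcal A)\ge1/2$ then
$$\mathbb P\big(d(\varepsilon,\mathcal A)>u\big)\le2e^{-u^2/4}\qquad(u>0).\tag{2.2}$$

## 3. Strategy of the proof

We replace the spectral projectors by an operator $b$ that propagates at most distance $T$, and estimate the norm of $M=bab$.

1. A set of $n$ cells carries at most $C\log n/T$ of the mass of any function in the range of $b$. So changing polylogarithmically many signs hardly changes $M$. With (2.2), this makes the norm of any fixed restriction of $M$ very strongly concentrated.

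2. To bound $\|M\|$ we compute moments of order $k\approx\log\mathrm{Vol}$. The usual recursion loses a factor $k$ at each step. We show that this loss occurs only in proportion to the weight that the large eigenvalues of $M$ put on a single cell. It is enough to make that weight much smaller than $1/k$.

3. Such a bound follows by applying $M$ about $\log k\approx\ell$ times to a function localised near the cell. This involves only a ball of radius about $T\ell$. Hence the global norm is controlled by the norms on these balls.

4. On such a ball, moments of order $T\ell$ suffice, and the weight of a cell is $O(T^{-2})$ by a direct second moment computation. A second use of the same recursion bounds the local norm. Step 1 makes the bound hold on all balls at once.

## 4. Spectral localisation and reduction of the proof of Theorem 1.2

Fix an even Schwartz function $\varphi$ with $0\le\varphi\le1/4$ and $\hat\varphi$ supported in $(-1,1)$, which is positive on the interval $|u|\le2/\sqrt{\min I}$. A multiple of the square of the Fourier transform of a narrow even bump will do. For $\mu,\mu'\in I$ put
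$$f(u)=\sum_\pm\Big(\varphi\big(T(u\pm\sqrt\mu)\big)+\varphi\big(T(u\pm\sqrt{\mu'})\big)\Big),\qquad b=f(\sqrt\Delta).$$
Then $0\le b\le1$, and $b$ propagates at most distance $T$. Moreover $f(\sqrt\nu)\ge c$ whenever $\nu\ge0$ is within $2/T$ of $\mu$ or $\mu'$. Letting $\mu,\mu'$ run over a $1/T$-net of $I$, we obtain at most $CT^2$ operators $b$ such that, for every $a$,
$$\mathcal D_T(a)\le C\max_b\|bab\| .\tag{4.1}$$

**Proposition 4.1.** *Suppose $C\le T\le cR_X$. On any finite cover $Y$ of $X$, the kernel of $b^2$ satisfies*
$$b^2(z,z)\le C/T\qquad(z\in Y).\tag{4.2}$$
*If $S\subset X$ is contained in a union of at most $n$ cells, then*
$$\|\mathbf 1_{\tilde S}\,b\|^2\le C\log(2n)/T .\tag{4.3}$$

**Proposition 4.2.** *If $T\ge C\ell$ and (1.1) holds, then $\mathbb E\|bab\|\le C(\ell/T)^{1/4}$.*

*Proof of Theorem 1.2.* Apply the concentration inequality of Lemma 6.1 below with $W=\mathrm{Id}$, $n=\lceil e^{\delta\eta T}\rceil$ and $u=\delta\eta\sqrt n$, where $\delta>0$ is a small constant. By the two propositions,
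$$\|bab\|\le C(\ell/T)^{1/4}+C(\delta\eta+1/T)+2\delta\eta$$
outside an event of probability $2\exp(-\delta^2\eta^2n/4)$. Choose $\delta$ small and the constant in the lower bound for $\eta$ large. Then (4.1) gives $\mathcal D_T(a)\le\eta$ when this inequality holds for all $b$. Since $\eta\ge T^{-1/4}$ and $T$ is large, the sum of the $CT^2$ exceptional probabilities is at most $\exp(-e^{c\eta T})$. ∎

*Proof of Theorem 1.1.* Fix $\eta\in(0,1)$ and take $Y=X_n$ and $T=cR_{X_n}$. For large $n$, Theorem 1.2 gives
$$\mathbb P\big(\mathcal D_T(a_n)>\eta\big)\le\exp\big(-e^{\ell(X_n)}\big)=\mathrm{Vol}(X_n)^{-1}.$$
Hoeffding's inequality gives $\mathbb P(|\bar a_n|>\eta)\le2\exp(-c\eta^2\mathrm{Vol}(X_n))$. The supremum in the theorem is at most $\mathcal D_T(a_n)+|\bar a_n|$. The almost sure statement follows from the Borel–Cantelli lemma. ∎

## 5. Non-concentration on small sets

The next lemma is a version for spectral windows of the non-localisation estimates of Brooks–Lindenstrauss [BL], Ganguly–Srivastava [GS] and Thomas [Th]. The use of a Fejér kernel supported on a progression of times comes from those papers.

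**Lemma 5.1.** *Let $J\subset(1/4,\infty)$ be a compact interval. With constants depending on $J$, suppose that $\lambda\in J$ and $C\le T\le R_X/2$. Then $\Pi_{\lambda,T}(z,z)\le C/T$ for all $z\in Y$. If $S\subset X$ has area at most $n$, with $n\ge2$, then*
$$\|\mathbf 1_{\tilde S}\,\Pi_{\lambda,T}\|^2\le C\log n/T .$$

*Proof.* Write $\lambda=1/4+s_0^2$ with $s_0>0$. Eigenvalues in the window have a real parameter $s$ with $|s-s_0|\le C_1/T$, where $C_1\ge1$.

Let $h$ be the Fourier transform of a non-negative even bump of integral one, supported in $(-\frac12,\frac12)$. Take the support so small that $h\ge1/2$ on all these windows. Then $h$ is real on $\mathbb R\cup i\mathbb R$, and $h^2$ is the Fourier transform of an even function $g_0\in C_c^\infty(-1,1)$.

Choose $r$ with
$$rs_0\in2\pi\mathbb Z,\qquad 2\log n+4\le r\le C\log n,$$
and put $N=\lfloor T/(C_1r)\rfloor$. If $N=0$, the bound on $\|\mathbf 1_{\tilde S}\Pi_{\lambda,T}\|$ is trivial. Otherwise define
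$$\Phi(s)=\frac{h(s)^2}N\sum_{|j|<N}\Big(1-\frac{|j|}N\Big)\cos(jrs).$$
For imaginary $s$, all terms are non-negative. For real $s$,
$$\Phi(s)=h(s)^2\,\Big|\frac1N\sum_{j=0}^{N-1}e^{ijrs}\Big|^2 .$$
On the window we have $|jr(s-s_0)|\le1$ for $0\le j<N$, so $\Phi\ge c$ there. Hence $\Pi_{\lambda,T}\le C\Phi$, both as operators and on the diagonal of their kernels.

Write $\Phi=h^2/N+\Phi_1$. The operator $h^2$ has norm at most $C$ and kernel at most $C$. The function $\Phi_1$ is the Fourier transform of
$$g(t)=\frac1N\sum_{0<|j|<N}\Big(1-\frac{|j|}N\Big)g_0(t-jr),$$
which is supported in $[-T,T]$. For $t\ge3$ and $t>d\ge0$ we have $\cosh t-\cosh d\ge c\,e^t\min(1,t-d)$. So (2.1) shows that the radial kernel $\kappa_1$ of $\Phi_1$ satisfies
$$|\kappa_1|\le\frac CN\sum_{j\ge1}e^{-jr/2}\le\frac C{Nn}.$$
This kernel vanishes beyond distance $T$. A ball of radius $T$ in $Y$ projects injectively to $X$, so it meets $\tilde S$ in area at most $n$. Schur's test gives $\|\mathbf 1_{\tilde S}\Phi_1\mathbf 1_{\tilde S}\|\le C/N$. Therefore
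$$\|\mathbf 1_{\tilde S}\Pi_{\lambda,T}\|^2\le C\|\mathbf 1_{\tilde S}\Phi\mathbf 1_{\tilde S}\|\le C/N\le C\log n/T.$$

For the pointwise bound take $n=2$. Then $N\ge cT$, and the kernel bounds above give $\Phi(z,z)\le C/T$. ∎

*Proof of Proposition 4.1.* Fix a compact interval $J\subset(1/4,\infty)$ containing $I$ in its interior. Since $\varphi$ decays rapidly,
$$f(\sqrt\nu)^2\le C(1+T|\nu-\mu|)^{-2}+C(1+T|\nu-\mu'|)^{-2}\qquad(\nu\in J),$$
and $f(\sqrt\nu)^2\le CT^{-1}(1+\nu)^{-2}$ for $\nu\ge0$ outside $J$. Cover $J$ by windows whose centres $\nu_i\in J$ are spaced $1/T$ apart. As functions of $\Delta$, we get
$$b^2\le\sum_iw_i\Pi_{\nu_i,T}+CT^{-1}(1+\Delta)^{-2},\qquad w_i\ge0,\quad\sum_iw_i\le C .$$
Both assertions now follow from Lemma 5.1 and Section 2.1. ∎

## 6. Two inequalities for random operators

In this section $b$ is a self-adjoint contraction on a Hilbert space, and $(P_x)_{x\in V}$ is a finite family of mutually orthogonal projections. The operators $a_x=P_xa_xP_x$ are self-adjoint contractions. Put
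$$A_x=ba_xb,\qquad M=\sum_x\varepsilon_xA_x,\qquad P_S=\sum_{x\in S}P_x,\qquad\tau(n)=\max_{|S|\le n}\|P_Sb\|^2 .$$
Then $\|M\|\le1$. With $\tau=\tau(1)$, we also have
$$A_x^2\le\tau\,bP_xb,\qquad\sum_xA_x^2\le\tau .\tag{6.1}$$

**Lemma 6.1.** *Let $W$ be a bounded deterministic operator and $Z=\|MW\|$. For every integer $n\ge1$ and every $u>0$,*
$$\mathbb P\Big(Z>2\,\mathbb EZ+2\|W\|\big(\tau(n)+u/\sqrt n\big)\Big)\le2e^{-u^2/4}.$$

*Proof.* The set $\mathcal A=\{Z\le2\mathbb EZ\}$ has probability at least $1/2$. By (2.2), it suffices to bound $Z(\varepsilon)$ when $d(\varepsilon,\mathcal A)\le u$.

Fix unit vectors $v,w$, and put
$$\alpha_x=\|P_xbv\|\,\|P_xbWw\|,\qquad S=\{x:\|P_xbv\|^2>1/n\}.$$
Then $|S|\le n$, and so
$$\sum_{x\in S}\alpha_x\le\|P_Sbv\|\,\|P_SbWw\|\le\tau(n)\|W\|,\qquad\sum_{x\notin S}\alpha_x^2\le\|W\|^2/n .$$
Apply the definition of $d(\varepsilon,\mathcal A)$ to the weights outside $S$. This gives $\varepsilon'\in\mathcal A$ with
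$$\sum_{x:\,\varepsilon_x\ne\varepsilon_x'}\alpha_x\le\|W\|\big(\tau(n)+u/\sqrt n\big).$$
Since $|\langle v,A_xWw\rangle|\le\alpha_x$, it follows that
$$|\langle v,M(\varepsilon)Ww\rangle|\le Z(\varepsilon')+2\|W\|\big(\tau(n)+u/\sqrt n\big).$$
Take the supremum over $v$ and $w$. ∎

The next lemma starts from the exchangeable pair proof of the matrix Khintchine inequality [MJCFT]. Improving that inequality by separating off the terms responsible for its logarithm is the idea behind [Tr2, BBvH]. Here those terms are controlled by the weight of the large eigenvalues on a single cell.

**Lemma 6.2.** *Suppose that $\mathcal N=\sum_x\mathrm{Tr}(bP_xb)$ is finite. Let $\rho>0$ and $m\ge0$, and let $\mathcal G$ be an event on which*
$$\|\mathbf 1_{\{|M|>\rho\}}\,bP_x\|^2\le m\qquad\text{for all }x\in V.$$
*Then, for every integer $k\ge\max(1,\log\mathcal N)$,*
$$\mathbb E\|M\|\le C\Big(\sqrt\tau+\sqrt{km}+\rho+\mathbb P(\mathcal G^c)^{1/2k}\Big),$$
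*where $C$ is an absolute constant.*

*Proof.* Put $\sigma^2=4\tau+4km+4\rho^2$. As $\|M\|\le1$, we may assume $\sigma\le1$. For even $p\ge2$ write $t_p=\mathbb E\,\mathrm{Tr}\,M^p$.

Let $M_x=M-2\varepsilon_xA_x$ be the operator obtained by flipping the sign at $x$. Using the symmetry of this flip and then telescoping, we find
$$\begin{aligned}t_{p+2}&=\frac12\sum_x\mathbb E\Big[\varepsilon_x\mathrm{Tr}\big(A_x(M^{p+1}-M_x^{p+1})\big)\Big]\\&=\sum_x\mathbb E\sum_{i=0}^p\mathrm{Tr}\big(A_xM^iA_xM_x^{p-i}\big)\\&=\sum_x\mathbb E\iint F(\xi,\zeta)\,d\nu_x(\xi,\zeta).\end{aligned}$$
Here $F(\xi,\zeta)=\sum_{i=0}^p\xi^i\zeta^{p-i}$, and $\nu_x$ is the positive measure on $[-1,1]^2$ given by
$$\nu_x(U\times U')=\mathrm{Tr}\big(A_x\mathbf 1_U(M)A_x\mathbf 1_{U'}(M_x)\big).$$

Flipping $\varepsilon_x$ exchanges the two variables of $\nu_x$, and $F$ is symmetric. At the cost of a factor $2$, we may therefore integrate $|F|$ over $|\xi|\le|\zeta|$ only. On that region,
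$$|F(\xi,\zeta)|\le2\zeta^p+(p+1)(2\rho)^p+(p+1)\zeta^p\mathbf 1_{\{|\xi|>\rho\}}.\tag{6.2}$$
The first term covers the case $|\xi|\le|\zeta|/2$. The second covers $|\zeta|/2<|\xi|\le\rho$, and the third covers the remaining case.

We integrate the three terms over the whole square. Since $M_x$ has the same law as $M$, (6.1) gives
$$\sum_x\mathbb E\iint\zeta^p\,d\nu_x=\mathbb E\,\mathrm{Tr}\Big(\sum_xA_x^2\,M^p\Big)\le\tau t_p .$$
The total mass of the measures $\nu_x$ is $\sum_x\mathrm{Tr}A_x^2\le\tau\mathcal N$.

For the third term, put $E=\mathbf 1_{\{|M|>\rho\}}$. On $\mathcal G$,
$$A_xEA_x=ba_x(P_xbEbP_x)a_xb\le m\,bP_xb .$$
Off $\mathcal G$ we use $|\zeta|\le1$ and the bound on the total mass. As $\sum_xbP_xb\le1$, this gives
$$\sum_x\mathbb E\iint\zeta^p\mathbf 1_{\{|\xi|>\rho\}}\,d\nu_x\le\sum_xm\,\mathbb E\,\mathrm{Tr}(bP_xb\,M_x^p)+\mathcal N\,\mathbb P(\mathcal G^c)\le mt_p+\mathcal N\,\mathbb P(\mathcal G^c).$$

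Inserting these estimates in (6.2), we obtain, for $p+2\le2k$,
$$t_{p+2}\le\sigma^2t_p+4k\mathcal N\big(\sigma^{p+2}+\mathbb P(\mathcal G^c)\big).$$
Also $t_2=\sum_x\mathrm{Tr}A_x^2\le\sigma^2\mathcal N$. By induction,
$$t_{2k}\le4k^2\mathcal N\big(\sigma^{2k}+\mathbb P(\mathcal G^c)\big).$$
The lemma follows, because $\mathbb E\|M\|\le t_{2k}^{1/2k}$ and $(4k^2\mathcal N)^{1/2k}\le C$. ∎

## 7. Bounding the operator norm

We return to the operator $b$ of Section 4. For a closed ball $B\subset X$, let $M_B=b(a\mathbf 1_B)b$, acting on $L^2(X)$. It has the form considered in Section 6, with $P_x=\mathbf 1_{C_x\cap B}$ and $a_x=a_0P_x$. By (4.3), $\tau(n)\le C\log(2n)/T$.

**Lemma 7.1.** *Suppose $C\le T\le cR_X$, and let $B$ have radius $r$ with $T\le r\le T^2$. Then*
$$\mathbb E\|M_B\|\le C(r/T^2)^{1/4}.$$

*Proof.* By (4.2), $\mathcal N=\int_Bb^2(z,z)\,dz\le e^{Cr}$. Choose at most $e^{Cr}$ balls $B_i$ of radius $2$ such that each set $C_x\cap B$ lies in one of them. Put $W_i=b\mathbf 1_{B_i}$. By (4.2) again,
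$$\|W_i\|^2\le\|W_i\|_{\mathrm{HS}}^2\le C/T.$$
Orthogonality of the signs and (6.1) give
$$\mathbb E\|M_BW_i\|^2\le\mathbb E\|M_BW_i\|_{\mathrm{HS}}^2=\mathrm{Tr}\Big(W_i^*\sum_xA_x^2\,W_i\Big)\le C/T^2 .$$

Apply Lemma 6.1 with $W=W_i$, $n=\lceil T\rceil^4$ and $u=T^{3/2}$. Since $\tau(n)\le CT^{-1/2}$, we find that
$$\|M_BW_i\|\le C/T\qquad\text{for all }i$$
on an event $\mathcal G$ with $\mathbb P(\mathcal G^c)\le2e^{Cr-T^3/4}$. On this event, for every $x$ and every $\rho>0$,
$$\|\mathbf 1_{\{|M_B|>\rho\}}bP_x\|^2\le\rho^{-2}\|M_BbP_x\|^2\le C(\rho T)^{-2}.$$

Now use Lemma 6.2 with $k=\lceil Cr\rceil$. As $r\le T^2$ and $T$ is large, $\mathbb P(\mathcal G^c)^{1/2k}\le e^{-cT}$. Hence
$$\mathbb E\|M_B\|\le C\Big(T^{-1/2}+\frac{\sqrt r}{\rho T}+\rho\Big).$$
Take $\rho=(r/T^2)^{1/4}$, which is at least $T^{-1/4}$. ∎

*Proof of Proposition 4.2.* Let $M=bab$ on $L^2(Y)$, and now let $P_x=\mathbf 1_{\tilde C_x}$. By (4.2), $\mathcal N=\mathrm{Tr}\,b^2\le C\,\mathrm{Vol}(Y)$.

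Choose points $z_i\in X$, at most $C\,\mathrm{Vol}(X)$ in number, such that every cell lies in one of the balls $B_i=B(z_i,2)$. Let $k=\lceil C\log\mathrm{Vol}(Y)\rceil$, with $C$ so large that $k\ge T$, $e^k\ge\mathcal N$, and there are at most $e^k$ points $z_i$. Put
$$j=\lceil2\log k\rceil,\qquad r=2jT+2,\qquad B_i'=B(z_i,r).$$
Then $j\le C\ell$ and $r\le CT\ell$. The assumption $T\ge C\ell$ gives $T\le r\le T^2$.

*The local norms.* Lemma 7.1 gives $\mathbb E\|M_{B_i'}\|\le C(\ell/T)^{1/4}$. Apply Lemma 6.1 to $M_{B_i'}$ with $W=\mathrm{Id}$, $n=k^4$ and $u=k^{3/2}$. Here
$$\tau(n)\le C\ell/T,\qquad u/\sqrt n=k^{-1/2}\le T^{-1/2}.\tag{7.1}$$
So there is an event $\mathcal G$, with $\mathbb P(\mathcal G^c)\le2e^{k-k^3/4}$, on which
$$\|M_{B_i'}\|\le\rho_0:=C(\ell/T)^{1/4}\qquad\text{for all }i .$$

Let $\tilde M_i=b(a\mathbf 1_{\tilde B_i'})b$, acting on $L^2(Y)$. If $Y=X$, this is $M_{B_i'}$. Otherwise (1.1) ensures that $r+T<R_X$. The preimage of $B(z_i,r+T)$ is then a disjoint union of isometric copies of that ball. By Section 2.3, the non-zero part of $\tilde M_i$ is a direct sum of copies of that of $M_{B_i'}$. In both cases $\|\tilde M_i\|\le\rho_0$ on $\mathcal G$.

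*The weight of a cell.* Suppose $C_x\subset B_i$. In the product $M^jbP_x$, every factor $a$ acts on a function supported within distance $2jT$ of $\tilde B_i$, and hence in $\tilde B_i'$. Therefore
$$M^jbP_x=\tilde M_i^{\,j}\,bP_x .$$
Take $\rho=2\rho_0$. On $\mathcal G$ we obtain
$$\|\mathbf 1_{\{|M|>\rho\}}bP_x\|^2\le\rho^{-2j}\|M^jbP_x\|^2\le4^{-j}\le k^{-2}.$$

*The global norm.* Lemma 6.2, with $m=k^{-2}$, gives
$$\mathbb E\|M\|\le C\big(T^{-1/2}+k^{-1/2}+\rho_0+e^{-ck^2}\big)\le C(\ell/T)^{1/4}.\qquad∎$$

## 8. Optimality of the scale

*Proof of Theorem 1.3.* Put $v=\mathrm{Vol}(X)$ and $r=\ell(X)/2$, so that $e^r=\sqrt{\log v}$. A maximal $(2r+3)$-separated subset $\{z_i\}$ of $X$ has at least $cv/\log v$ points.

No cell meets two of the balls $B(z_i,r)$, and each of these balls meets at most $C\sqrt{\log v}/\alpha$ cells. The events that $a=1$ on $B(z_i,r)$ are therefore independent. Each has probability at least $2^{-C\sqrt{\log v}/\alpha}=v^{-o(1)}$. For large $v$, at least one of them occurs with probability at least $1-\exp(-v^{1/2})$.

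Suppose that $a=1$ on $B(z,r)$. This ball is embedded, since $r<R_X$. Fix $\lambda=1/4+s^2\in I$ and a non-zero $\chi\in C_c^\infty(\frac12,1)$. With $t=d(z,\cdot)$, define
$$u=\frac{\chi(t/r)\,e^{ist}}{\sqrt{\sinh t}} .$$
In polar coordinates,
$$(\Delta-\lambda)u=-\Big(\frac{2is}r\chi'(t/r)+\frac1{r^2}\chi''(t/r)+\frac{\chi(t/r)}{4\sinh^2t}\Big)\frac{e^{ist}}{\sqrt{\sinh t}} .$$
After normalising $u$ in $L^2$, we have $\|(\Delta-\lambda)u\|\le C/r$. Hence $\|(1-\Pi_{\lambda,T})u\|\le CT/r$. Since $\langle u,au\rangle=1$,
$$\|\Pi_{\lambda,T}\,a\,\Pi_{\lambda,T}\|\ge1-2\|(1-\Pi_{\lambda,T})u\|\ge1-CT/\ell(X).\qquad∎$$

## 9. Locally symmetric spaces

Let $X=\Gamma\backslash\mathbb S$ be a closed manifold of large injectivity radius, and define $b$ as in Section 4. The volume bounds of Section 2.1 and the finite propagation property of Section 2.3 remain valid. Only Proposition 4.1 needs a replacement.

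We use the following facts from [GV, Chapters 4 and 6]. Let $\phi_\nu$ be the spherical functions, $\Xi=\phi_0$, and let $d$ be the distance to the origin. For real $\nu$ we have $|\phi_\nu|\le\Xi\le Ce^{-cd}$. There is $D\ge2$ such that
$$\int_{\mathbb S}\Xi^2(1+d)^{-D}<\infty.$$
The Plancherel density $|\mathbf c(\nu)|^{-2}$ grows at most polynomially.

**Lemma 9.1.** *Suppose $C\le T\le cR_X$. Then $b^2(z,z)\le C/T$. If $S\subset X$ has volume at most $n$, where $n\ge2$ and $C(\log n)^2\le R_X$, then*
$$\|\mathbf 1_Sb\|^2\le C(\log n)^D/T .$$

*Proof.* By spherical inversion, the kernel of $b^2$ on $\mathbb S$ is a constant multiple of
$$\int f\big(\sqrt{|\nu|^2+\lambda_0}\big)^2\,\phi_\nu\,|\mathbf c(\nu)|^{-2}\,d\nu .$$
Since $I$ lies above $\lambda_0$, its modulus is at most $C\,\Xi/T$. It is supported in $d\le2T<R_X$, so its periodisation has at most one non-zero term at each pair of points. This proves the first assertion.

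Choose $r_0=C\log n$ so that $\Xi\le1/n$ for $d\ge r_0$. Put $\kappa=\Xi\,\mathbf 1_{\{d\le r_0\}}$, and let $K$ be the operator on $L^2(X)$ defined by this non-negative kernel. The kernel of $b^2$ on $X$ is bounded in modulus by $(C/T)(K(z,w)+1/n)$. Hence
$$\|\mathbf 1_Sb^2\mathbf 1_S\|\le\frac CT\big(\|\mathbf 1_SK\mathbf 1_S\|+1\big).$$

Put $\beta=Cr_0^D$. Both $\|\kappa\|_2^2$ and the norm of convolution by $\kappa$ on $L^2(\mathbb S)$ are at most $\int\kappa\,\Xi\le\beta$. Let $j=\lceil\log n\rceil$. The hypothesis on $R_X$ gives $2jr_0<R_X$, so $K^{2j}(z,z)$ can be computed on $\mathbb S$. It equals $\|\kappa^{*j}\|_2^2\le\beta^{2j-1}$. Positivity of the kernel now gives
$$\|\mathbf 1_SK\mathbf 1_S\|^{2j}\le\mathrm{Tr}(\mathbf 1_SK\mathbf 1_S)^{2j}\le\int_SK^{2j}(z,z)\,dz\le n\beta^{2j-1}.$$
Thus $\|\mathbf 1_SK\mathbf 1_S\|\le C\beta$, and the lemma follows. ∎

*Proof of Theorem 1.4.* Take $Y=X=X_n$ with $n$ large, $T=cR_X$, and $k=\lceil C\log\mathrm{Vol}(X)\rceil$ as in Section 7. That section uses (4.3) only for unions of at most $k^4$ cells. Since $R_X/\ell^2\to\infty$, Lemma 9.1 applies to all such sets.

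In Lemma 7.1 we needed $\tau(1)\le C/T$ and $\tau(\lceil T\rceil^4)\le CT^{-1/2}$. Both still hold. In the proof of Proposition 4.2, the only change is that $\ell/T$ in (7.1) becomes $\ell^D/T$. We obtain
$$\mathbb E\|bab\|\le C\big((\ell/T)^{1/4}+\ell^D/T\big).$$

Apply Lemma 6.1 once more, with $W=\mathrm{Id}$, $k^4$ cells and $u=k^{3/2}$, and use (4.1). This gives
$$\mathcal D_T(a)\le C\big((\ell/T)^{1/4}+\ell^D/T\big)$$
outside an event of probability $CT^2e^{-k^3/4}\le\mathrm{Vol}(X)^{-1}$. The right-hand side tends to zero along the sequence. We conclude as in the proof of Theorem 1.1. ∎
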